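\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gkn}{Gr(k,n)}
\newcommand{\aligns}{\mathit{Alignments}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\tilde v}

\title{Optimal Lower Bounds for Singularities of Positroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positroids, alignments, Johnson graph, multiplicity, Grassmannian}

\begin{document}

\begin{abstract}
Positroid varieties are subvarieties of the Grassmannian $\Gkn$ indexed by
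decorated permutations. Billey and Weaver characterized the smooth ones by
pattern avoidance. For a connected positroid, their theorem says that the
variety is either the whole Grassmannian or singular. In this paper, we
determine how singular it must be. Apart from two explicit families, some
tangent space exceeds the variety in dimension by at least $\min(c,\tau)$,
where $c$ is the number of alignments and $\tau$ is an explicit function of $k$
and $n$. Furthermore, apart from one of these families, a single alignment
forces a point of multiplicity at least $\min(k,n-k)$. Both bounds are optimal
in every Grassmannian, and both hold for all irreducible torus-stable
subvarieties with connected matroid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\textit{Positroids} are the matroids of real matrices whose maximal minors are
nonnegative. Postnikov \cite{Post} showed that they are in bijection with
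decorated permutations. A positroid $\M$ of rank $k$ on $[n]$ determines a
\textit{positroid variety} $\Pi_\M\subseteq\Gkn$, whose geometry was developed
by Knutson, Lam, and Speyer \cite{KLS}. The \textit{chord diagram} of the
corresponding decorated permutation $w$ has $n$ points on a circle and an arc
from each $i$ to $w(i)$. Two noncrossing arcs with the same direction form an
\textit{alignment}, which is \textit{crossed} if a third arc crosses both. The
codimension of $\Pi_\M$ is the number $\#\aligns(w)$ of alignments
\cite{KLS,Post}. The \textit{Johnson graph} $J(\M)$ has the bases of $\M$ as
vertices, two of them being adjacent when they share $k-1$ elements.

\begin{Th}\label{thm:BW} \cite{BW1,BW2}
For a positroid $\M$ with decorated permutation $w$, the following are
equivalent.
\begin{enumerate}
\item The variety $\Pi_\M$ is smooth.
\item All vertices of $J(\M)$ have degree $k(n-k)-\#\aligns(w)$.
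\item No alignment of $w$ is crossed.
\item Every connected component of $\M$ is a uniform matroid.
\end{enumerate}
\end{Th}

Smoothness had been decided earlier for Richardson varieties in $\Gkn$ by
Billey and Coskun \cite{BC}, and for torus orbit closures by Noji and Ogiwara
\cite{NO}. More recently, Fluegemann \cite{Fl1,Fl2} gave a smoothness test for
$\Pi_\M$ at a given torus-fixed point and expressed the multiplicity there as a
number of affine pipe dreams. These results treat one point at a time. We ask
how large a singularity is forced by a crossed alignment.

Our methods do not use positivity. Let $T$ be the torus of invertible diagonal
$n\times n$ matrices, and let $X\subseteq\Gkn$ be any closed irreducible
$T$-stable subvariety. Such varieties are studied through their matroids in
\cite{EFG}. Put $m=\min(k,n-k)$ and
\[
c=\operatorname{codim}X,\qquad
e=\max_{x\in X}\,(\dim T_xX-\dim X),\qquad
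\mu=\max_{x\in X}\,\operatorname{mult}_xX .
\]
Thus $0\le e\le c$, and $X$ is smooth exactly when $e=0$, or equivalently
$\mu=1$. We call $X$ \textit{connected} if the matroid of its generic point is
connected. A positroid variety is the product of the varieties of its connected
components, and in a product the numbers $e$ add while the numbers $\mu$
multiply. So we consider connected varieties only. If $m\le1$, the only one is
$\Gkn$, so \textit{we assume $m\geq2$ throughout}. For a connected positroid,
Theorem~\ref{thm:BW} states that $c>0$ implies $e\ge1$ and $\mu\ge2$.

\begin{Ex}\label{ex:intro}
The permutation $w=254163$ indexes the subvariety of $Gr(2,6)$ on which columns
$1,2$ are proportional, as are columns $3,4$ and columns $5,6$. Here $c=3$,
$e=1$, and $\mu=2$. The permutation $w=351624$ indexes the subvariety
$\Delta_{123}=\Delta_{456}=0$ of $Gr(3,6)$. Here $c=2$, $e=1$, and $\mu=2$.
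\end{Ex}

The second variety in Example~\ref{ex:intro} is the first member of two
families with unusually mild singularities.

\begin{Def}\label{def:exceptional}
For $k\ge3$, let $E_k\subset Gr(k,2k)$ be the positroid variety on which the
first three columns have rank at most $2$ and the remaining columns have rank at
most $k-1$. For $n\ge6$ with $n\equiv2\pmod4$, let $L_n\subset Gr(3,n)$ be the
positroid variety on which the first $n/2$ columns and the last $n/2$ columns
each have rank at most $2$. A variety is \textit{exceptional} if it is obtained
from some $E_k$ or $L_n$ by permuting coordinates and possibly taking orthogonal
complements.
\end{Def}

Our first theorem replaces the bound $\mu\geq 2$ by the optimal one.

\begin{Th}\label{thm:mult}
Let $X\subsetneq\Gkn$ be connected. Then $X$ has a point of multiplicity at
least $\min(k,n-k)$, unless $X$ is $E_k$ up to a permutation of coordinates, in
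which case $\mu=k-1$. For all $k$ and $n$, the Schubert divisor is connected and
has $\mu=\min(k,n-k)$.
\end{Th}

For the main theorem, write $n=(m+1)q+r$ with $0\le r\le m$, and set
\begin{equation}\label{eq:tau}
\tau=\tau(k,n)=(m-1)(q-1)+\min(r,m-1).
\end{equation}

\begin{Th}\label{thm:main}
Let $X\subseteq\Gkn$ be connected and not exceptional. Then
\[
e\ \ge\ \min(c,\tau).
\]
Hence, if $X=\Pi_\M$ has decorated permutation $w$ and $0\le t<\tau$, the
following are equivalent.
\begin{enumerate}
\item All tangent spaces of $\Pi_\M$ have dimension at most $\dim\Pi_\M+t$.
\item All vertices of $J(\M)$ have degree at most $k(n-k)-\#\aligns(w)+t$.
\item The decorated permutation $w$ has at most $t$ alignments.
\end{enumerate}
The threshold is exact: every $\Gkn$ with $n\ge5$ contains a connected,
nonexceptional positroid variety with $e=\tau<c$. The exceptional varieties have
$e=\tau-1<c$.
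\end{Th}

For instance, $\tau(10,100)=73$. So a connected positroid variety in
$Gr(10,100)$ with at most $73$ alignments has a tangent space of the full
dimension $900$. If it has any alignment at all, it has a point of multiplicity
at least $10$.

The next corollary has no exceptions. Its case $e=0$, applied to each component,
is the implication (1)~$\Rightarrow$~(4) of Theorem~\ref{thm:BW}, which we do
not use in the proofs.

\begin{Cor}\label{cor:uniform}
Every connected $X\subseteq\Gkn$ satisfies
\[
c\le(m+1)e\qquad\text{and}\qquad c\le e(e+2)\le\mu^2-1 .
\]
Moreover, $e=c$ whenever $n>3e+3$. For each value $e\ge1$, all four bounds are
sharp for positroid varieties.
\end{Cor}

In Section~\ref{sec:background}, we fix notation and compute the examples that
show sharpness. Section~\ref{sec:proofs} contains the proofs. To find a large
tangent space, we average over a family of bases built from a largest circuit.
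This gives Theorem~\ref{thm:main} directly when that circuit does not span. When
it spans, we classify the varieties for which the average is nearly as small as
possible, and the exceptional families appear. Finally, we deduce
Theorem~\ref{thm:mult} using multidegrees.

\section{Background}\label{sec:background}

We first recall how a matroid is recorded by a matrix at each of its bases, and
then interpret these matrices as local coordinates on $X$. We refer to Oxley
\cite{Ox} for matroid theory. Throughout, $l=n-k$, and $S+b$ and $S-a$
abbreviate $S\cup\{b\}$ and $S\setminus\{a\}$.

\subsection{Combinatorial objects}

Let $v_1,\dots,v_n$ span $K^k$, where $K$ is a field, and let $\M$ be their
matroid. For a basis $J\in\M$, define the $k\times l$ matrix $G_J=(g_{ab})$,
with rows $a\in J$ and columns $b\notin J$, by
\[
v_b=\sum_{a\in J}g_{ab}v_a .
\]
Let $N(b)$ be the set of rows in which column $b$ is nonzero. Then $N(b)+b$ is a
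circuit, and $J-a+b\in\M$ if and only if $a\in N(b)$. So if $z(J)$ is the number
of zeros in $G_J$, the vertex $J$ of $J(\M)$ has degree $kl-z(J)$. The matroid
is connected if and only if the nonzero entries of $G_J$ form a connected
bipartite graph on the rows and columns \cite[Section~4.3]{Ox}.

A column is \textit{full} if it has no zeros, and $J$ is \textit{full} if
$z(J)=0$. A circuit is \textit{spanning} if it has $k+1$ elements. Thus $\M$ has
a spanning circuit exactly when some $G_J$ has a full column.

Passing from $J$ to $J-a+b$ is called \textit{pivoting} at $(a,b)$. With row $a$
and column $b$ written first, the effect on the matrix is the involution
\begin{equation}\label{eq:pivot}
\begin{bmatrix} g& \mathbf y\\ \mathbf x& H\end{bmatrix}
\longmapsto
\begin{bmatrix} 1/g& \mathbf y/g\\ -\mathbf x/g& H-\mathbf x\mathbf y/g\end{bmatrix}.
\end{equation}
A \textit{singular square} is a $2\times2$ submatrix with nonzero entries and
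zero determinant. By \eqref{eq:pivot}, a pivot at $(a,b)$ creates one zero for
each singular square containing $(a,b)$. It removes a zero at $(a',b')$ exactly
when $g_{a'b}g_{ab'}\neq0$.

For distinct columns $x,y$, partition $N(x)\cap N(y)$ into classes $P$ according
to the ratio $g_{ax}/g_{ay}$, and put
\[
\rho(x,y)=\rho(y,x)=\sum_P(|P|-1).
\]
Rescaling the vectors $v_i$ changes neither the zeros nor the numbers
$\rho(x,y)$.

\subsection{Subvarieties of the Grassmannian}

Let $X\subseteq\Gkn$ be closed, irreducible, and $T$-stable, with function field
$K=\C(X)$. Its generic point is the row span of a $k\times n$ matrix over $K$.
We apply the notation above to the columns $v_1,\dots,v_n$ of this matrix.

For $J\in\M$, the chart $\Delta_J\ne0$ of $\Gkn$ is the space of $k\times l$
matrices, and its origin $A_J$ is a $T$-fixed point. Let $Y_J$ be the part of
$X$ in this chart. The sets $Y_J$ cover $X$, and the entries of $G_J$ are the
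coordinate functions on $Y_J$. Taking orthogonal complements replaces each $G_J$
by its negative transpose, so it exchanges $k$ with $l$ and preserves $c$, $e$,
and $\mu$.

For positroid varieties, the tangent space formula in the next lemma is due to
Billey and Weaver \cite{BW1,BW2}.

\begin{Lemma}\label{lem:tangent}
For $J\in\M$, the tangent space to $X$ at $A_J$ has dimension $kl-z(J)$. Writing
$e(J)=c-z(J)$, we have
\[
e=\max_{J\in\M}e(J)\qquad\text{and}\qquad
\mu=\max_{J\in\M}\deg Y_J\ \ge\ e+1 .
\]
In particular, $e=c$ if and only if $\M$ has a full basis.
\end{Lemma}

\begin{proof}
The torus scales rows and columns, so $Y_J$ is a cone with vertex $A_J$. At the
vertex, the tangent space of a cone is its linear span and the multiplicity is
its degree. Neither is larger at any other point. The span of $Y_J$ is
$T$-stable and the coordinates have distinct weights, so the span is cut out by
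the $z(J)$ coordinates vanishing on $Y_J$. Finally, the degree of an irreducible
cone exceeds its codimension in its span \cite[Corollary~18.12]{Ha}.
\end{proof}

We need two more facts about degrees.

\begin{Th}\label{thm:Mumford} \cite[Theorem~5.11]{Mu}
The multiplicity of an irreducible cone $Y\subseteq\C^N$ at a point $p$ is at
most $\deg Y$. If equality holds, then $Y+\C p=Y$.
\end{Th}

\begin{Th}\label{thm:CCLMZ} \cite[Theorem~A]{CCLMZ}
Let $Z\subseteq(\PP^{k-1})^p$ be an irreducible variety. For $S\subseteq[p]$,
let $f(S)$ be the dimension of its projection to the factors in $S$. The
multidegree of $Z$ of type $\alpha\in\mathbb N^p$, where
$\sum_i\alpha_i=\dim Z$, is positive if and only if
$\sum_{i\in S}\alpha_i\le f(S)$ for all $S$.
\end{Th}

The function $f$ is monotone and submodular \cite{CCLMZ}. By Edmonds \cite{Ed},
the polytope defined by these linear conditions therefore has nonnegative
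integer vertices, and each inequality is an equality at some point of it. The
multidegrees of $Z$ sum to the degree of its affine cone in $(\C^k)^p$
\cite[Section~8.5]{MS}.

\subsection{Positroids and Positroid Varieties}

The positroid variety $\Pi_\M$ is the common zero set of the Pl\"ucker
coordinates $\Delta_I$ with $I\notin\M$. It is irreducible and $T$-stable, and
its generic point has matroid $\M$ \cite{KLS}.

Most of our examples come from one construction. Let $p\ge2$, and cut $[n]$ into
consecutive intervals $F_1,\dots,F_p$ with $|F_i|=k_i+\nu_i$, where $k_i\ge1$,
$\nu_i\ge0$, and $\sum_i k_i=k+1$. The $k$-subsets $J$ with $|J\cap F_i|\le k_i$
for all $i$ form a matroid, the truncation of a direct sum of uniform matroids.
Its polytope is cut out of the hypersimplex by inequalities on intervals, so it
is a positroid \cite[Section~5]{ARW}. Denote its variety by
$\Sigma(k_1,\dots,k_p;\nu_1,\dots,\nu_p)$. It is the locus on which the columns
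in $F_i$ have rank at most $k_i$ for every $i$.

\begin{Lemma}\label{lem:Sigma}
The variety $\Sigma(k_1,\dots,k_p;\nu_1,\dots,\nu_p)$ is connected, and
\[
c=\sum_i\nu_i(k-k_i),\qquad e=\max_i\,\nu_i(k-k_i),\qquad
\mu=\max_i\binom{k-k_i+\nu_i}{\nu_i}.
\]
\end{Lemma}

\begin{proof}
A basis $J$ has $|J\cap F_i|=k_i-1$ for one index $i$ and $|J\cap F_j|=k_j$ for
the others, and every $i$ occurs. On $Y_J$, the $\nu_j$ columns in $F_j$ vanish
outside the rows $J\cap F_j$, for $j\ne i$. The only other condition is that the
$(k-k_i+1)\times(\nu_i+1)$ submatrix in rows $J\setminus F_i$ and columns
$F_i\setminus J$ has rank at most one. This condition has codimension
$\nu_i(k-k_i)$ and degree $\binom{k-k_i+\nu_i}{\nu_i}$, so
Lemma~\ref{lem:tangent} gives the formulas. The matroid is connected because
$G_J$ has a full column and no zero column.
\end{proof}

\begin{Ex}\label{ex:exceptional}
We have $E_k=\Sigma(2,k-1;1,k-2)$ and $L_n=\Sigma(2,2;\nu,\nu)$, where
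$\nu=n/2-2$ is odd. In both families,
\[
c=n-4,\qquad e=n/2-2=\tau-1,\qquad \mu=n/2-1 .
\]
The two kinds of charts of $E_k$ are transposes of one another. So the
orthogonal complement of $E_k$ is $E_k$ up to a permutation of coordinates.
\end{Ex}

\section{Proofs}\label{sec:proofs}

From now on $X$ is connected. In particular, no $G_J$ has a zero row or a zero
column. We will estimate the integer
\begin{equation}\label{eq:sigma}
\sigma=(k+1)e-(k-1)(l-1).
\end{equation}
As we check in Section~\ref{sub:end}, a counterexample to Theorem~\ref{thm:main}
with $k\le l$ would have no full basis and $\sigma\le k-3$.

\subsection{The excess of a matrix}

The \textit{excess} $\eps(G)$ of a matrix $G$ over $K$ is the number of its
nonzero entries minus the transcendence degree over $\C$ of the field they
generate. Thus $\eps(G_J)=e(J)$. The \textit{cost} of appending some columns to
$G$ is the resulting change in excess. It equals the number of new nonzero
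entries minus their transcendence degree over the old ones. Hence costs are
nonnegative, and they can only grow when $G$ is given more columns. The same
holds for rows, so every submatrix of every $G_J$ has excess at most $e$.

The \textit{rank} of a graph is its number of vertices minus its number of
components.

\begin{Lemma}\label{lem:cost}
Append a column $x$ to $G$. Form a graph on $N(x)$ by joining two rows if they
contain a singular square in column $x$ and some column of $G$. The cost of $x$
is at least the rank of this graph. In particular, it is at least $\rho(x,y)$
for each column $y$ of $G$.
\end{Lemma}

\begin{proof}
Within a component of the graph, one entry of $x$ and the entries of $G$
determine the other entries of $x$ as rational functions.
\end{proof}

\begin{Lemma}\label{lem:zeros}
For every basis $J$, each row and each column of $G_J$ has at most $e$ zeros.
\end{Lemma}

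\begin{proof}
By transposition it suffices to treat a column $b_0$. By connectedness, there
are further columns $b_1,\dots,b_p$ such that, with
$R_i=N(b_0)\cup\dots\cup N(b_i)$, each $N(b_i)$ meets $R_{i-1}$ and $R_p=J$. Let
$H_i$ be the submatrix in rows $R_i$ and columns $b_0,\dots,b_i$. We keep these
names for the positions while pivoting. We show by induction that pivots inside
$H_i$ can achieve $\eps(H_i)\ge|R_i|-|R_0|$. The case $i=p$ is the lemma, and
the case $i=0$ is trivial.

Suppose this has been achieved for $H_{i-1}$. The pivots used do not change the
rows outside $R_{i-1}$ and create no zero row in $H_{i-1}$. They act invertibly
on the part of column $b_i$ in the rows $R_{i-1}$, so this column is still
nonzero in some row $a\in R_{i-1}$. Let $s=|R_i|-|R_{i-1}|$, and let
$\gamma=\eps(H_i)-\eps(H_{i-1})$ be the cost of the last column of $H_i$. If
$\gamma\ge s$, we are done.

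Otherwise, pivot at $(a,b_i)$. At least one other column $x$ of $H_i$ is nonzero
in row $a$. Each such column gains at least $s$ nonzero entries and loses at
most $\rho(b_i,x)\le\gamma$. The other columns keep their numbers of nonzero
entries, and the field generated by $H_i$ does not change. So $\eps(H_i)$
increases by at least $s-\gamma$.
\end{proof}

\subsection{Matroids with no spanning circuit}

In this subsection, the largest circuits of $\M$ have $d+1$ elements, where
$d<k$. We use an ear decomposition, as in \cite{CH}, with every ear as large as
possible.

Let $S_0$ be a circuit with $d+1$ elements, let $W_0$ be its span, and put
$W_{-1}=0$. While $W_{j-1}\ne K^k$, choose $S_j$ of maximum size among the sets
that are independent in $K^k$ and form a circuit in $K^k/W_{j-1}$. Let $W_j$ be
spanned by $W_{j-1}$ and $S_j$. There is such a set with at least two elements.
Indeed, extend a basis $J'\subset[n]$ of $W_{j-1}$ to $J\in\M$. By
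connectedness, some $N(b)$ meets both $J'$ and $J\setminus J'$, and
$(N(b)\setminus J')+b$ qualifies. We obtain disjoint sets $S_0,\dots,S_p$ with
$p\ge1$ and $W_p=K^k$.

Choose nonzero multiples $\tv_i$ of the $v_i$ so that
$u_j=\sum_{i\in S_j}\tv_i$ lies in $W_{j-1}$. Then $u_0=0$, and $u_j\ne0$ for
$j\ge1$. Each $\omega\in\Omega=S_0\times\dots\times S_p$ gives a basis
\[
J_\omega=(S_0-\omega_0)\cup\dots\cup(S_p-\omega_p).
\]
The rows in $S_j-\omega_j$ have \textit{level} $j$. The \textit{bottom level} of
a column $x$ is the least level occurring in $N(x)$. For $j\ge1$, column
$\omega_j$ is nonzero in all rows of level $j$, and its bottom level is less
than $j$. If a column $x\ne\omega_0$ has bottom level $j$, we write
\begin{equation}\label{eq:expand}
v_x=\sum_{i\in S_j}\xi_i\tv_i+\sum_{a\in R}g_{ax}v_a,
\qquad \xi_{\omega_j}=0,\qquad s=|R|,
\end{equation}
where $R$ consists of the rows of $N(x)$ of level greater than $j$.

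The next lemma is an exchange argument in the spirit of Seymour's lemma on
contracting a largest circuit \cite{DOO}. Lubiw and Pathak \cite{LP} also
construct bases by repeatedly contracting largest circuits.

\begin{Lemma}\label{lem:ears}
In \eqref{eq:expand}, each nonzero value of $\xi$ is taken at least $s+1$ times.
For $j\ge1$, the vector $u_j$ has at least $|S_j|$ nonzero coordinates in the
basis $J_\omega$.
\end{Lemma}

\begin{proof}
Let $P\ne\emptyset$ be the set on which $\xi$ takes a value $\gamma\neq0$. Then
\[
v_x-\sum_{i\in S_j\setminus P}(\xi_i-\gamma)\tv_i-\sum_{a\in R}g_{ax}v_a
=\gamma u_j .
\]
All coefficients on the left are nonzero, and $(S_j\setminus P)\cup R$ is
independent modulo $W_{j-1}$. So $S'=((S_j\setminus P)\cup R)+x$ is a circuit
modulo $W_{j-1}$. If $j\ge1$, then $S'$ is independent in $K^k$, because
$\gamma u_j\ne0$. The choice of $S_j$ now gives $|S'|\le|S_j|$, that is,
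$|P|\ge s+1$. For the second statement, apply the first to column $\omega_j$,
which has $s\ge|S_j|-1$.
\end{proof}

\begin{Prop}\label{prop:nospan}
If $\M$ has no spanning circuit, then $\sigma\ge k-2$.
\end{Prop}

\begin{proof}
For each $\omega$, we will give each column $x\ne\omega_0$ a \textit{partner}
$x^*\in\{\omega_0,\dots,\omega_p\}$, in such a way that the partner of
$\omega_i$ is some $\omega_j$ with $j<i$. Appending
$\omega_0,\dots,\omega_p$ in order and then the other columns,
Lemma~\ref{lem:cost} gives
\begin{equation}\label{eq:partners}
e\ \ge\ \sum_{x\ne\omega_0}\rho(x,x^*).
\end{equation}
Let $o(x)$ be the number of rows of positive level in $N(x)$, and put
\[
\phi(x,\omega)=(d+1)\rho(x,x^*)-(d-1)-o(x).
\]
It suffices to find $\omega$ with $\sum_x\phi(x,\omega)\ge d-2$. Indeed, there
are $k-d$ rows of positive level and column $\omega_0$ vanishes in them, so
$\sum_xo(x)\ge(k-d)(l-e)$ by Lemma~\ref{lem:zeros}. Then \eqref{eq:partners}
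yields
\[
(d+1)e\ \ge\ (d-1)(l-1)+(k-d)(l-e)+d-2,
\]
which is the inequality $\sigma\ge k-2$.

Fix $x$, and let $\Omega_x$ be the set of $\omega$ for which $x$ is a column
other than $\omega_0$. A \textit{$j$-line} is a subset of $\Omega$ obtained by
letting $\omega_j$ vary and fixing the other coordinates. Call it
\textit{active} if it contains a point of $\Omega_x$ at which $x$ has bottom
level $j$. An active line is contained in $\Omega_x$, because $x\in S_i$ forces
$j<i$. Every point of $\Omega_x$ lies on an active line. The coordinates of
$v_x$ of level at least $j$ depend only on $\omega_j,\dots,\omega_p$, so whether
a $j$-line is active depends only on $\omega_{j+1},\dots,\omega_p$. For each
$\omega\in\Omega_x$, select the active line through $\omega$ with the largest
$j$. All points of that line select the same line. Hence the selected lines
partition $\Omega_x$.

Consider a selected $j$-line, and write \eqref{eq:expand} at one of its points
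where $x$ has bottom level $j$. Let $P_0,P_1,\dots,P_\beta$ be the level sets of
the function $\xi$, with $\xi=0$ on $P_0$ and $\beta\geq 1$. Let $\alpha$ be the
number of nonzero coordinates of $u_j$, which is constant along the line. At the
point with $\omega_j=i\in P_t$, we have
\[
v_x=\xi_iu_j+\sum_{h\in S_j-i}(\xi_h-\xi_i)\tv_h+\sum_{a\in R}g_{ax}v_a,
\qquad
\tv_i=u_j-\sum_{h\in S_j-i}\tv_h .
\]
If $t\ne0$, these two columns have the same ratio on the support of $u_j$ as on
$P_0$. Therefore
\begin{equation}\label{eq:line}
\rho(x,\omega_j)=\sum_{t'\ne t}(|P_{t'}|-1)+
\begin{cases}\alpha&t\ne0,\\0&t=0,\end{cases}
\qquad |N(x)|=\rho(x,\omega_j)+\beta+s .
\end{equation}
When $j=0$, we have $\alpha=0$ and $o(x)=s$, and the mean of
$(d+1)\rho(x,\omega_0)$ along the line is
\[
V=\sum_{t=0}^{\beta}(|P_t|-1)(d+1-|P_t|).
\]
Each $P_t$ with at least two elements contributes at least $d-1$ to $V$. We now
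bound the mean of $\phi$ along the line, taking $x^*=\omega_j$ in the first
three cases.

\textit{Case 1: $j\ge1$.} By Lemma~\ref{lem:ears}, $\alpha\ge|S_j|$ and
$|S_j\setminus P_0|\ge\beta(s+1)\ge\beta+s$. So the mean of $\rho(x,\omega_j)$ is
at least $\beta+s$. Since $o(x)\le|N(x)|$, equation \eqref{eq:line} shows that
the mean of $\phi$ is at least $(d-1)(\beta+s-1)\ge0$.

\textit{Case 2: $j=0$ and $s\ge1$.} Here $x$ has bottom level $0$ at every point
of the line, so Lemma~\ref{lem:ears} gives $|P_t|\ge s+1$ for all $t$, including
$t=0$. Thus $d\ge3$, $V\ge2(d-1)$, and $V\ge s(d+1)$. The mean of $\phi$ is
$V-(d-1)-s$. It is at least $d-2$, by the first bound on $V$ if $s=1$ and by the
second if $s\ge2$.

\textit{Case 3: $j=s=0$ and some $|P_t|\geq2$.} The mean of $\phi$ is
$V-(d-1)\ge0$.

\textit{Case 4: $j=s=0$ and all $|P_t|=1$.} Then $x$ lies in no $S_i$, and at
each point of the line $S_0-\omega_0+x$ is a largest circuit spanning $W_0$.
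Using this circuit in place of $S_0$, and $x$ in place of $\omega_0$, gives the
same basis. Lemma~\ref{lem:ears} for this new decomposition, applied to column
$\omega_1$, shows that $\rho(x,\omega_1)\ge1$. Take $x^*=\omega_1$. Then
$\phi>0$.

So the mean of $\phi$ is nonnegative on every selected line. The sets $\Omega_x$
with $x\in S_1$ partition $\Omega$, and all their selected lines fall under
Case~2. Hence the mean of $\sum_x\phi(x,\omega)$ over $\Omega$ is at least
$d-2$.
\end{proof}

\subsection{Matroids with a spanning circuit}

Let $C$ be a spanning circuit, and choose nonzero multiples $\tv_i$ of the $v_i$
with $\sum_{i\in C}\tv_i=0$. For each of the $l-1$ elements $x\notin C$, write
$v_x=\sum_{i\in C}\xi_i\tv_i$. The function $\xi$ is nonconstant and is unique
up to adding a constant. Its level sets form a partition $\pi_x$ of $C$ into at
least two \textit{blocks}. In $G_{C-i}$, column $i$ is full, and the zeros of
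column $x$ are at the other elements of the block containing $i$. Setting
$\eta=c-\sum_x\sum_{P\in\pi_x}(|P|-1)$, we obtain
\begin{equation}\label{eq:eC}
e(C-i)=\eta+\sum_{x\notin C}\ \sum_{P\in\pi_x,\ i\notin P}(|P|-1).
\end{equation}
The inner sum equals $\rho(x,i)$ in $G_{C-i}$.

Let $B$ be the set of $x\notin C$ for which all blocks of $\pi_x$ are
singletons. These columns are full in every $G_{C-i}$. Build $G_{C-i}$ starting
with column $i$ and ending with the columns in $B$. By Lemma~\ref{lem:cost} and
\eqref{eq:eC},
\begin{equation}\label{eq:eta}
\eta\ \ge\ \text{the cost of appending $B$ to the other columns of }G_{C-i}
\ \ge\ 0 .
\end{equation}
Summing \eqref{eq:eC} over $i\in C$ gives
\begin{equation}\label{eq:slack}
\sigma=\sigma_C+\sigma_B+\sum_{x\notin B\cup C}\sigma_x,
\end{equation}
where
\begin{gather*}
\sigma_C=\sum_{i\in C}\bigl(e-e(C-i)\bigr),\qquad
\sigma_B=(k+1)\eta-(k-1)|B|,\\
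\sigma_x=\sum_{P\in\pi_x}(|P|-1)(k+1-|P|)-(k-1).
\end{gather*}
Clearly $\sigma_C\ge0$. Also $\sigma_x\ge0$ for $x\notin B\cup C$, since a block
with $2\le|P|\le k$ contributes at least $k-1$.

For the rest of this subsection, assume that
\begin{equation}\label{eq:hyp}
\text{$\M$ has a spanning circuit and no full basis,}\qquad k\le l,\qquad
\sigma\le k-3 .
\end{equation}
Among the bases whose matrix has a full column, choose $J$ with $z(J)$ minimal.
Let $y$ be a full column of $G_J$, and take $C=J+y$.

\begin{Lemma}\label{lem:B}
With this choice, $B=\emptyset$, $\eta=0$, and $k\ge3$.
\end{Lemma}

\begin{proof}
The last two statements follow from the first by \eqref{eq:slack}. So suppose
that $B\ne\emptyset$. We work in $G_J$. Choose a column $b$ that is not full,
and let $h=|N(b)|$, so $1\le h\le k-1$. The block of $\pi_b$ containing $y$ has
$k+1-h$ elements. Hence
\begin{equation}\label{eq:sigmaB}
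\sigma_B+(h-1)(k-h-1)\ \le\ \sigma_B+\sigma_b\ \le\ \sigma\ \le\ k-3 .
\end{equation}
For $a\in N(b)$ and $x\in B$, a pivot at $(a,x)$ removes the $k-h$ zeros of
column $b$ and leaves a full column. By the choice of $J$,
\begin{equation}\label{eq:squares}
\text{each entry in $N(b)\times B$ lies in at least $k-h$ singular squares.}
\end{equation}

\textit{Step 1: $h\le2$.} For $x\in B$, form the graph of Lemma~\ref{lem:cost}
with respect to all other columns. No vertex of $N(b)$ is isolated, so its rank
is at least $\lceil h/2\rceil$. In particular, $\eta\ge\lceil h/2\rceil$. Now
append $B$ once in some order and once in the reverse order. The graph of $x$ is
the union of the two graphs that arise for $x$, and rank is subadditive. So
\eqref{eq:eta} gives $2\eta\ge\lceil h/2\rceil|B|$. If $h\ge5$, then $\eta>|B|$
and $\sigma_B\ge k+1$. If $h$ is $3$ or $4$, then $\eta\ge|B|$ and
$\sigma_B\ge2\eta\ge4$, so the left side of \eqref{eq:sigmaB} is at least
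$k-h+3$. Both conclusions contradict \eqref{eq:sigmaB}.

\textit{Step 2: $\eta<|B|$.} Fix $a\in N(b)$ and $x\in B$, and build $G_J$
starting with $y$ and $x$. For a later column $x'$, let $P'$ consist of $a$ and
the rows forming a singular square with $a$ in columns $x,x'$. Two rows of $P'$
cannot share a block of $\pi_{x'}$, since they would then share a block of
$\pi_x$. By Lemma~\ref{lem:cost}, the cost of $x'$ is thus at least
$\rho(x',y)+|P'|-1$. Summing over $x'$ and using \eqref{eq:eC} and
\eqref{eq:squares}, we get $\eta\ge k-h$. If $\eta\ge|B|$, then
$\sigma_B\ge2\eta\ge2k-4$, contrary to \eqref{eq:sigmaB}.

\textit{Step 3: $k=3$.} Join two columns if they contain a singular square. For
a component $Q$ of the graph induced on $B$, let $\gamma_Q$ be the cost of
appending $Q$ to the columns outside $B$. By \eqref{eq:eta},
$\eta\ge\sum_Q\gamma_Q$, so
\begin{equation}\label{eq:Q}
\sigma_B\ \ge\ \sum_Q\bigl((k+1)\gamma_Q-(k-1)|Q|\bigr).
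\end{equation}
If $Q$ is joined to a column outside $B$, we can append its columns so that each
is joined to an earlier one. Then $\gamma_Q\ge|Q|$, and the term of $Q$ in
\eqref{eq:Q} is positive. Otherwise, the same argument gives
$\gamma_Q\ge|Q|-1$. In this case all singular squares meeting $Q$ lie in $Q$, so
for any $x\in Q$ we also have
$\gamma_Q\ge\sum_{x'\in Q-x}\rho(x',x)\ge k-h$ by \eqref{eq:squares}. The term
of $Q$ is then at least $2\gamma_Q-(k-1)\ge k+1-2h\ge0$.

By Step~2, some component is of the second kind. So the left side of
\eqref{eq:sigmaB} is at least $k-1$ if $h=1$, and at least $2(k-3)$ if $h=2$.
This forces $h=2$, $k=3$, and $\sigma_B=\sigma_C=0$. All terms in \eqref{eq:Q}
vanish, so every $Q$ has $|Q|=2$ and $\gamma_Q=1$. Moreover $\eta=|B|/2$.

\textit{Step 4: the contradiction.} Fix $x\in B$. Since $\sigma_C=0$, each
$G_{C-i}$ has as few zeros as $G_J$. So the argument for \eqref{eq:squares}
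shows that column $x$ lies in a singular square of each $G_{C-i}$. As $k=3$,
this means that $v_x$ lies in the plane spanned by $v_{x'}$ and $v_j$, for some
$x'\ne x$ and some $j\in C-i$. Apply this first with $i=y$, obtaining $j$, and
then with $i=j$, obtaining $j'\ne j$. The two planes differ, because
$x\in B$ implies that $v_x$ is not in the span of $v_j$ and $v_{j'}$. Hence
$v_x$ lies on a line defined over the field generated by the other columns of
$G_J$, and $x$ costs at least $2$ when appended last. By \eqref{eq:eta},
$\eta\ge(|B|/2-1)+2$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:span}
Assume \eqref{eq:hyp}. Then either $X$ is exceptional, or there is an integer
$t\geq0$ such that
\begin{equation}\label{eq:t}
e\ge(k-1)t\qquad\text{and}\qquad e\ge l-1-2t .
\end{equation}
\end{Prop}

\begin{proof}
The field $K$ is generated by the $k$ entries of column $y$ together with, for
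each $x\notin C$, the $|\pi_x|-1$ distinct nonzero ratios $g_{ax}/g_{ay}$. Since
$\eta=0$, the number of these generators is $kl-c=\dim X$. So they are
algebraically independent.

By Lemma~\ref{lem:B}, $\sigma_C+\sum_x\sigma_x\le k-3$. It follows that each
$\pi_x$ has exactly one block $P_x$ that is not a singleton, and
$\sigma_x=(|P_x|-2)(k-|P_x|)$. The vector $v_x$ lies in the span of
$C\setminus P_x$. Call $P_x$ a \textit{pair} if $|P_x|=2$, and
\textit{intermediate} if $3\le|P_x|\le k-1$. We count blocks with multiplicity.
Let $t_i$ be the number of $x$ with $P_x=C-i$. By \eqref{eq:eC},
$e\ge(k-1)t_i$ for all $i$. An intermediate block has $\sigma_x\ge k-3>0$. So
there is at most one, and if there is one, then $\sigma_C=0$ and $e(C-i)=e$ for
all $i$.

Suppose first that there are no pairs. If $P$ were intermediate, comparing
\eqref{eq:eC} for $i\in P$ and for $i\notin P$ would show that $k-1$ divides
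$|P|-1$, which is impossible. So $l-1=\sum_it_i$, and \eqref{eq:t} holds with
$t=\max_it_i$.

Now suppose that $P_x=\{i,j\}$ for some $x$. Put $A=C\setminus\{i,j\}$ and fix
$a\in A$. Write $v_x=\sum_{h\in C-a}\xi_h\tv_h$. All $\xi_h$ are nonzero, so
$C'=C-a+x$ is a spanning circuit, whose vectors $\xi_h\tv_h$ and $-v_x$ sum to
zero. A vector $\sum_{h\in C-a}\zeta_h\tv_h$ determines the partition of $C'$
into level sets of the function $h\mapsto\zeta_h/\xi_h$, $x\mapsto0$. For $v_a$,
the only nonsingleton block is $\{i,j\}$. For $x'\notin C+x$, algebraic
independence leaves the following possibilities.
\begin{itemize}
\item If $a\in P_{x'}$, the only nonsingleton block is $P_{x'}-a+x$.
\item If $a\notin P_{x'}$ and $\{i,j\}\subseteq P_{x'}$, it is $\{i,j\}$.
\item Otherwise, there is none.
\end{itemize}
A block $P$ contributes $|P|(|P|-1)$ to $\sum_{h\in C}z(C-h)$, and likewise for
$C'$. Moreover,
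\[
\sum_{h\in C'}z(C'-h)\ \ge\ (k+1)(c-e)\ =\ \sum_{h\in C}z(C-h)-\sigma_C .
\]
Give each pair other than $\{i,j\}$ the weight $2$, and each larger block $P$
the weight $|P|(|P|-1)-2$. We have shown that for every $a\in A$,
\begin{equation}\label{eq:swap}
\text{the blocks $P_{x'}\ne\{i,j\}$ that avoid $a$ have total weight at most
$\sigma_C\le k-3$.}
\end{equation}
In particular, $t_a=0$ for all $a\in A$. Three cases remain.

\textit{Case 1: no block is intermediate, and some $a\in A$ lies in no pair.}
By \eqref{eq:eC}, $e(C-a)$ is the number of pairs, which is $l-1-t_i-t_j$. So
\eqref{eq:t} holds with $t=\max(t_i,t_j)$.

\textit{Case 2: no block is intermediate, and the pairs cover $A$.} Suppose that
$k\ge4$. Each pair avoids at least $k-3$ of the $k-1$ elements of $A$. Summing
\eqref{eq:swap} over $A$ shows that at most $(k-1)/2$ pairs differ from
$\{i,j\}$. These pairs cover $A$, so they partition it. Repeating the argument
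with one of them in place of $\{i,j\}$ shows that $t_i=t_j=0$ and that
$\{i,j\}$ occurs only once. Then $l-1=(k+1)/2<k-1$, contrary to $k\le l$.

So $k=3$ and $\sigma_C=0$. By \eqref{eq:swap}, the only pairs are $\{i,j\}$ and
$A$. Exchanging their roles gives $t_i=t_j=0$. By \eqref{eq:eC}, each of the two
pairs occurs $e$ times, so $c=l-1=2e$. After a permutation of coordinates, $X$
is contained in $\Sigma(2,2;e,e)$, and the two are equal by codimension. If $e$
is odd, $X$ is exceptional. If $e$ is even, \eqref{eq:t} holds with $t=e/2$.

\textit{Case 3: some $P_{x'}$ is intermediate.} Then $k\ge4$ and $\sigma_C=0$.
By \eqref{eq:swap}, every nonsingleton block other than $\{i,j\}$ contains $A$.
So all pairs equal $\{i,j\}$, and $P_{x'}=A$. If there are $\nu$ pairs, then
\eqref{eq:eC} gives
\[
e=\nu=(k-1)t_i+k-2=(k-1)t_j+k-2 .
\]
Write $v_{x'}=\zeta_i\tv_i+\zeta_j\tv_j$, where $\zeta_i,\zeta_j$ are distinct
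and nonzero. Then
\[
(\zeta_i-\zeta_j)\tv_i=v_{x'}+\zeta_j\sum_{a\in A}\tv_a,
\]
and similarly for $j$. So $A+x'$ is a basis in which all columns proportional to
$v_i$ or $v_j$ are full. The other $\nu$ columns have one zero each. Hence
\[
e\ \ge\ c-\nu\ =\ (k-1)(t_i+t_j)+k-2 .
\]
This forces $t_i=t_j=0$, $\nu=k-2$, and $c=2k-4$. The set $\{i,j,x'\}$ has rank
$2$, and the other $2k-3$ elements have rank $k-1$. By codimension, $X$ is $E_k$
up to a permutation of coordinates.
\end{proof}

\subsection{Multiplicities at a full basis}

The inequality $\mu\ge e+1$ is too weak for Theorem~\ref{thm:mult} when $c$ is
small. In that range we argue at a full basis.

\begin{Lemma}\label{lem:degree}
Let $Y\subseteq(\C^k)^p$ be an irreducible variety that spans $(\C^k)^p$ and is
stable under scaling each of the $p\geq1$ factors. Suppose that $Y$ is not
stable under all translations in any one factor. Then $\deg Y\ge\max(p,2)$.
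\end{Lemma}

\begin{proof}
The variety $Y$ is not linear, so $\deg Y\ge2$. Suppose that $Y=Y_1\times Y_2$
for a division of the factors into two nonempty sets. Then $Y_1$ and $Y_2$
satisfy the hypotheses, and by induction
$\deg Y=\deg Y_1\deg Y_2\ge\deg Y_1+\deg Y_2\ge p$.

Otherwise, apply Theorem~\ref{thm:CCLMZ} to the subvariety $Z$ of
$(\PP^{k-1})^p$ defined by $Y$. Since $Z$ is not a product of complementary
projections, $f(S)+f([p]\setminus S)>\dim Z$ for all nonempty
$S\subsetneq[p]$. At a point of the polytope where the inequality for
$[p]\setminus S$ is an equality, the inequality for $S$ is therefore strict. At
the average of these points, the inequalities for all such $S$ are strict. So
the polytope has dimension $p-1$ and at least $p$ vertices. Each vertex gives a
positive multidegree, whence $\deg Y\ge p$.
\end{proof}

\begin{Prop}\label{prop:full}
If $X\ne\Gkn$ and $\M$ has a full basis, then $\mu\ge m$.
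\end{Prop}

\begin{proof}
Choose a full basis $J$ with $\deg Y_J$ maximal, and suppose that $\deg Y_J<m$.
Apply Lemma~\ref{lem:degree} to the columns and to the rows. It shows that $Y_J$
is stable under translations in some column $b$ and in some row $a$. In the
notation of \eqref{eq:pivot}, $Y_J$ is thus defined by a condition $H\in Y_0$,
where $Y_0$ is a proper subvariety of the space of $(k-1)\times(l-1)$ matrices.
By \eqref{eq:pivot}, the basis $J'=J-a+b$ is full, and the part of $Y_{J'}$
where $g\ne0$ is defined by $H-\mathbf x\mathbf y/g\in Y_0$.

The matrix $p$ with $g=1$ and all other entries zero represents the same point
of $X$ in both charts. By translation invariance of $Y_J$, its multiplicity is
$\deg Y_J$, which is at least $\deg Y_{J'}$. Theorem~\ref{thm:Mumford} now gives
$Y_{J'}+\C p=Y_{J'}$. So whether $H-\mathbf x\mathbf y/g$ lies in $Y_0$ does not
depend on $g\ne0$. Hence $Y_0$ is stable under adding any matrix of rank one.
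This is impossible for a nonempty proper subvariety.
\end{proof}

\subsection{Proofs of the main results}\label{sub:end}

Since $n\ge2m$, either $q\ge2$, or $q=1$ and $r\ge m-1$. In both cases
$\tau\ge m-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking orthogonal complements, which preserves the class of positroid varieties
\cite{ARW}, we may assume that $k=m$. Then $l-1=(k+1)(q-1)+r$. Suppose that
$e<\min(c,\tau)$. There is no full basis, by Lemma~\ref{lem:tangent}.
Substituting $e\le\tau-1$ in \eqref{eq:sigma} gives
\[
\sigma\ \le\ (k+1)\min(r,k-1)-(k-1)r-(k+1)\ \le\ 2(k-1)-(k+1)\ =\ k-3 .
\]
By Proposition~\ref{prop:nospan}, $\M$ has a spanning circuit. Since $X$ is not
exceptional, Proposition~\ref{prop:span} provides $t$ satisfying \eqref{eq:t}.
If $t\ge q$, then $e\ge(k-1)q\ge\tau$. If $t\le q-1$, then
$e\ge(k-1)(q-1)+r\ge\tau$. This contradiction proves the inequality.

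By Lemma~\ref{lem:tangent}, conditions (1) and (2) both say that $e\le t$. Since
$\min(c,\tau)\le e\le c$ and $t<\tau$, this is equivalent to $c\le t$, which is
condition (3).

For exactness, let $n\geq5$ and consider $\Sigma(k-1,1,1;\nu,t,t)$ with
$\nu=l-1-2t$. If $r\le k-2$, take $t=q-1\geq1$, so that $\nu=\tau\ge(k-1)t$. If
$r\ge k-1$, take $t=q$, so that $(k-1)t=\tau$ and $\nu=\tau-(k+1-r)$. Here
$\nu\ge0$ because $n\ge5$. In either case Lemma~\ref{lem:Sigma} gives
$e=\tau<c$. The exceptional varieties have $e=\tau-1<c$ by
Example~\ref{ex:exceptional}, so these examples are not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
If $e=c$, apply Proposition~\ref{prop:full}. If $e<c$ and $X$ is not
exceptional, then $\mu\ge e+1\ge\tau+1\ge m$. By Example~\ref{ex:exceptional},
$E_k$ has $\mu=k-1$, while $L_6=E_3$ and $L_n$ has $\mu\ge4$ for $n\ge10$.

For the Schubert divisor $\Delta_{[k]}=0$, the cone $Y_J$ is defined by a
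determinant of size $|[k]\setminus J|$. The largest such size is $m$, so
$\mu=m$. A basis attaining it is full, so the divisor is connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Lemma~\ref{lem:zeros} gives $z(J)\le me$ for every basis $J$, so
$c=e(J)+z(J)\le(m+1)e$. Lemma~\ref{lem:tangent} gives $e(e+2)\le\mu^2-1$. It
remains to show that $e<c$ implies $c\le e(e+2)$ and $n\le3e+3$. For exceptional
$X$, we have $c=2e$ and $n=2e+4$ with $e\ge1$, and both statements hold.
Otherwise $e\ge\tau\ge m-1$, so $c\le(m+1)e\le e(e+2)$. Also
\[
3\tau+3-n=(m-2)(2q-3)+3\min(r,m-1)-r,
\]
which is nonnegative both when $q\ge2$ and when $q=1$ and $r\ge m-1$.

For sharpness, consider $\Sigma(1,\dots,1;t,\dots,t)$ with $k+1$ intervals and
$t\ge1$. It has $m=k$, $e=(k-1)t$, and $c=(m+1)e$. For $t=1$, it has $\mu=k$ and
$c=e(e+2)=\mu^2-1$. For $k=2$, it has $n=3e+3$ and $e<c$.
\end{proof}

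\end{document}
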